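\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\av}[1]{\langle{#1}\rangle}

\begin{document}
\title{Quantum key distribution with strong signal pulses reaches the beam-splitting limit with threshold detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the finite-key security of Tamaki's two-state protocol with strong signal pulses against arbitrary attacks, using only two threshold detectors. If the monitoring detector is suitably attenuated, the key rate on a very lossy, noiseless channel approaches the upper bound set by the beam-splitting attack. This bound is at least $2e\approx5.4$ times the most that the earlier version with number-resolving detectors can give. If the monitor is instead used as a veto, the protocol tolerates bit error rates up to 11\%. The proof also covers the Bennett 1992 protocol with a strong reference pulse and one signal detector, with no local oscillator.
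\end{abstract}

\maketitle

Quantum key distribution (QKD) lets two parties, Alice and Bob, establish a key that is secret from an eavesdropper, Eve, whatever she does on the channel. With a laser source, the usual way to obtain a key rate proportional to the transmittance $\eta$ is to supplement BB84 \cite{BB84} with decoy states \cite{decoy}. The Bennett 1992 protocol (B92) \cite{B92} pursues the same goal with only two states, by sending a strong phase reference along with each signal.

The existing proofs for this approach ask a lot of the receiver. Koashi's proof \cite{K04} works with a threshold detector, which only tells light from vacuum, and tolerates a bit error rate of 7.6\%. However, Bob must lock a local oscillator to the reference. The proof in \cite{TLKB} removes the oscillator at the price of number-resolving detectors and a very bright reference, and it leaves open the removal of the assumptions on the detectors. Tamaki \cite{T08} proposed a simpler protocol, in which the signal pulse (SP) and the reference pulse (RP) are equally bright and a monitoring detector checks that light arrives. His proof needs number-resolving detectors and keeps only the rounds with exactly one photon. He left a proof that fully exploits the monitor as an open problem. Later work has tightened the analysis of single-photon B92 \cite{M13,M25}, whereas an implementation with a strong reference estimated its key rate from a particular attack, for lack of a general proof \cite{R21}.

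In this paper, we solve Tamaki's problem with threshold detectors and for finite keys. For a noiseless channel at high loss, we determine the key rate of his original receiver exactly, given the detection and error rates. This rate tends to zero as the pulses get brighter, so a monitor that always clicks is not enough. We then show that attenuating the monitor brings the rate up to the beam-splitting bound, which no security proof can exceed. For noisy channels we give a second arrangement of the same two detectors. It tolerates an 11\% error rate, more than was proven in \cite{K04} with a local oscillator.

We first recall the protocol and explain what the monitor has to do. Next, we state and prove the security bound. Finally, we derive matching attacks and give examples of the key rate at long distances.

In the protocol of \cite{T08}, Alice encodes a bit $j$ in the coherent state
\begin{equation}
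\ket{\psi_j}=\ket{e^{i(-1)^j\delta}\sqrt\mu}_{\rm SP}\ket{\sqrt\mu}_{\rm RP},
\label{one}
\end{equation}
where $0<\delta<\pi/2$. We also allow her to share the modulation between the two pulses,
\begin{equation}
\ket{\psi_j}=\ket{e^{i(-1)^j\delta/2}\sqrt\mu}_{\rm SP}\ket{e^{-i(-1)^j\delta/2}\sqrt\mu}_{\rm RP}.
\label{two}
\end{equation}
We fix the global phases so that $\av{\psi_0|\psi_1}=e^{-2\kappa}$. Then $\kappa=\mu\sin^2\delta$ for Eq.~(\ref{one}) and $\kappa=2\mu\sin^2(\delta/2)$ for Eq.~(\ref{two}). Bob picks a bit $k$, shifts the phase of the SP by $(-1)^k\delta$, and interferes it with the RP. The signal detector ${\rm D_S}$ watches the port that is dark for equal phases, so ideally it clicks only if $k=j$.

In terms of the sum and the difference of the two modes, Eq.~(\ref{two}) is a reference of $2\mu-\kappa$ photons and a signal of amplitude $\pm i\sqrt\kappa$. Bob's optics then mixes the signal with a small part of the reference at phase $0$ or $\pi$. Hence our results for Eq.~(\ref{two}) also hold for B92 with one signal detector.

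We use the notation
\begin{align}
\lambda&=2\eta\mu, & \xi&=\sin^2\delta, \nonumber\\
q&=\tfrac12(1-e^{-2\kappa}), & \gamma_N&=\tfrac12[1-(1-\xi)^N].
\end{align}
Here $\lambda$ is the mean photon number at Bob, and $\gamma_N\le N\xi/2$ is the click probability of ${\rm D_S}$ for an undisturbed $N$-photon signal, averaged over $k$. The \emph{high-loss limit} means $\eta\to0$ at fixed $\lambda$ and $\kappa$. In this limit the click rate is $\Lambda_0\equiv\lambda\xi/2$ to leading order, which is $\eta\kappa$ for Eq.~(\ref{one}) and $2\eta\kappa$ for Eq.~(\ref{two}). With $h$ the binary entropy, we put $f(x)=1-h(x)$ for $0\le x\le1/2$ and $f(x)=0$ for $x>1/2$.

To see what the monitor ${\rm D_M}$ has to do, suppose that Eve forwards a single photon in almost every round. The monitor still clicks, but the rate at ${\rm D_S}$ falls by a factor $\lambda$. Eve makes up the difference with rare bright pulses, which she sends only when she has identified $j$ unambiguously \cite{DJL}. (Attacks that vary the intensity are also studied in \cite{R21}.) Bob must therefore either verify that the photon number is seldom far below $\lambda$, or refuse pulses far above $\lambda$. This suggests two receivers, each with a parameter $\tau=1-t\in(0,1]$.

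In \emph{receiver I}, ${\rm D_M}$ sits at the bright port behind an attenuator, so that each photon leaving this port triggers it with probability $\tau$. Bob keeps a round whenever ${\rm D_S}$ clicks. The case $\tau=1$ is the original receiver of \cite{T08}.

In \emph{receiver II}, a coupler in front of the interferometer sends a fraction $\tau$ of both pulses to ${\rm D_M}$. If $m$ photons are tapped, ${\rm D_M}$ vetoes the round with probability $1-a_m$. Bob keeps a round if ${\rm D_S}$ clicks and there is no veto. A threshold detector has $a_0=1$ and $a_m=0$ for $m\ge1$. This device is known as a noiseless attenuator \cite{Mic}, and taps are used for energy tests in continuous-variable QKD \cite{Fur}.

The protocol runs as follows. (S1) Alice sends $n$ states with independent uniform bits $j$. (S2) Bob measures them with independent uniform bits $k$. (S3) Afterwards, each round is publicly chosen as a test round with probability $\zeta\in(0,1)$, and all data of the test rounds are disclosed. Among these rounds, $m_{\rm bit}$ are kept with $j\ne k$, and ${\rm D_M}$ is silent in $m_{\rm sil}$. (S4) For the other rounds, called key rounds, Bob announces only which ones he keeps. Their number is $n_{\rm fil}$, and their bits form the raw keys. (S5) The parties abort if $m_{\rm bit}>M_{\rm bit}$. They also abort if $m_{\rm sil}>M_{\rm sil}$ (receiver I) or if $n_{\rm fil}<M_{\rm fil}$ (receiver II). The thresholds are fixed in advance. (S6) Alice sends $r$ bits for error correction and an $s$-bit two-universal hash of her raw key. They abort if Bob's corrected string fails this check. (S7) They compress their strings, padded with zeros to length $n$, to $\ell$ bits by two-universal hashing.

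We trust Alice's states and Bob's optics, including $\tau$, and we take the detectors to be memoryless. The pulses may have internal modes, such as polarization, on which the optics acts trivially. The loss common to both detectors is included in $\eta$ and given to Eve. So are the dark counts of ${\rm D_S}$: Eve controls an extra mode that reaches only ${\rm D_S}$ and is not counted in the photon number $\hat N$. She may attack all rounds jointly, with any number of photons.

Each receiver enters the key length through a constant $\Gamma$, which we call its \emph{gain}. For receiver I, we choose a real $N_0>0$ and a constant $C$ such that
\begin{equation}
1-N/N_0\le Ct^N\quad(N=0,1,2,\dots),
\label{C}
\end{equation}
with $0^0=1$, and we put $\Gamma=\gamma_{N_0}$. For receiver II, we put
\begin{equation}
\Gamma=\frac\xi2\sup_N\sum_{m=0}^N\binom Nm\tau^mt^{N-m}(N-m)a_m .
\label{gainII}
\end{equation}

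Our security statement is the following. Choose $x,y,\epsilon>0$, and let $n'=(1-\zeta)n$, $L=\ln(1/\epsilon)$, and
\[
(c_1,c_2,c_3)=\frac{1-\zeta}{\zeta}\Big(1+\frac1x,\ \frac1y,\ \frac{\Gamma C}{1+y}\Big),
\]
except that $c_2=c_3=0$ for receiver II. Let $c=\max\{1,c_1,c_2+c_3\}$, choose $0<u<1/c$, and define
\begin{equation}
N_{\rm ph}=(1+u)\Big[n'(1+x)\Gamma q+\frac{c_1M_{\rm bit}}{1-uc}+\frac Lu\Big].
\label{Nph}
\end{equation}
Define $N_{\rm mk}=M_{\rm fil}$ for receiver II, and
\begin{equation}
N_{\rm mk}=(1-uc)\Big[\frac{n'\Gamma}{1+y}-\frac Lu\Big]-c_2M_{\rm bit}-c_3M_{\rm sil}
\label{Nmk}
\end{equation}
for receiver I. \emph{If $N_{\rm mk}>0$ and}
\begin{equation}
1\le\ell\le N_{\rm mk}\,f(N_{\rm ph}/N_{\rm mk})-r-3s,
\label{length}
\end{equation}
\emph{then the protocol is $2^{-s}$-correct and $(2\sqrt{2\epsilon}+2^{-s-1})$-secret against every attack.} Secrecy is meant in the composable sense \cite{Ren}, that is, as the trace distance from an ideal key, weighted by the probability of not aborting.

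To prove this, we first compare Bob's two settings at each photon number, a decomposition also used in \cite{TLKB}. Let $Q_k=1-P_k$ be the projector for a click of ${\rm D_S}$, acting on the input of the interferometer. Let $\pi_k$ be the one-photon projector onto the modes that leave by the bright port. Then $\pi_k\pi_{1-k}\pi_k=(1-\xi)\pi_k$. On the $N$-photon sector, $P_k$ is $\pi_k^{\otimes N}$ times the vacuum projector of the extra mode. Hence $P_kP_{1-k}P_k=(1-\xi)^NP_k$, and expanding the square gives $(P_0-P_1)^2P_k=2\gamma_NP_k$. It follows that
\begin{equation}
(Q_0-Q_1)^2=2\gamma_{\hat N}R,
\label{angle}
\end{equation}
where $R$ projects onto the closed span of the ranges of $P_0$ and $P_1$. The projector $R$ commutes with $\hat N$, $Q_0$ and $Q_1$. On the range of $1-R$ we have $Q_0=Q_1=1$.

Next, we \emph{mark} some of the kept rounds, and we claim secrecy only for these, in the spirit of tagging \cite{GLLP}. The marks exist only in the proof. For receiver I, a kept round with $N$ photons is marked with probability $w_N=\min\{1,\Gamma/\gamma_N\}$, where $w_0=1$. For receiver II, every kept round is marked. The Kraus operators of a marked round are, respectively,
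\[
K_k=\sqrt{w_{\hat N}}\,Q_k
\quad\text{and}\quad
K_k=(Q_k\otimes\sqrt{a_{\hat m}})\,V,
\]
where $V$ is the isometry of the coupler. The number $\hat m$ of tapped photons is binomial for each $N$. Thus Eq.~(\ref{angle}) and $\gamma_N\le N\xi/2$ give, in both cases,
\begin{equation}
\|K_0-K_1\|^2\le2\Gamma .
\label{gain}
\end{equation}
This bound holds at all photon numbers, and it replaces the projection onto a single photon in \cite{T08}.

We now convert the protocol into one with qubits, as in \cite{SP00,TL04}. Alice prepares $(\ket0_A\ket{\psi_0}+\ket1_A\ket{\psi_1})/\sqrt2$ and retains the qubit $A$. Eve cannot change the marginal state $\rho_A^{\otimes n}$ of these qubits. For the projector $P_-$ onto $(\ket0-\ket1)/\sqrt2$, we have ${\rm Tr}\,\rho_AP_-=q$. In a key round, Bob prepares a qubit $B$ in $(\ket0+\ket1)/\sqrt2$ and lets it control his setting. He records only whether the round is marked, kept but unmarked, or discarded. Measuring $A$ and $B$ in the Z basis $\{\ket0,\ket1\}$ reproduces the actual protocol.

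We say that a marked pair has a phase error if measurements of $A$ and $B$ in the \emph{Y basis} would disagree. The corresponding subspace is spanned by $\ket{00}+\ket{11}$ and $\ket{01}-\ket{10}$. Let $\Pi_{\rm mk}$, $\Pi_{\rm ph}$, $\Pi_{\rm bit}$ and $S$ be the POVM elements, on $A$ and the incoming light, for a mark, a mark with a phase error, a kept round with $j\ne k$, and a silent monitor. The core of the proof consists of two inequalities,
\begin{align}
\Pi_{\rm ph}&\le(1+x)\Gamma P_-+(1+1/x)\Pi_{\rm bit},
\label{opph}\\
\Pi_{\rm mk}&\ge\frac{\Gamma(1-CS)}{1+y}-\frac{\Pi_{\rm bit}}y ,
\label{opmk}
\end{align}
the second of which concerns receiver I only. Operator inequalities with a term for Alice's marginal were used for homodyne QKD in \cite{M21}.

For Eq.~(\ref{opph}), take any vector $\ket0_A\theta_0+\ket1_A\theta_1$ and put $v_{jk}=K_k\theta_j$. A mark leaves the vector $\sum_{j,k}\ket{jk}_{AB}v_{jk}/\sqrt2$, so that
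\begin{align*}
4\av{\Pi_{\rm ph}}&=\|v_{00}+v_{11}\|^2+\|v_{01}-v_{10}\|^2,\\
4\av{\Pi_{\rm bit}}&\ge\|v_{01}+v_{10}\|^2+\|v_{01}-v_{10}\|^2.
\end{align*}
We also have $\|\theta_0-\theta_1\|^2=2\av{P_-}$ and the identity
\[
v_{00}+v_{11}=(K_0-K_1)(\theta_0-\theta_1)+(v_{01}+v_{10}).
\]
Apply $\|v+v'\|^2\le(1+x)\|v\|^2+(1+1/x)\|v'\|^2$ and Eq.~(\ref{gain}) to this identity. We obtain
\[
\|v_{00}+v_{11}\|^2\le4(1+x)\Gamma\av{P_-}+(1+\tfrac1x)\|v_{01}+v_{10}\|^2,
\]
and adding $\|v_{01}-v_{10}\|^2$ to both sides proves Eq.~(\ref{opph}).

For Eq.~(\ref{opmk}), we first show that
\begin{equation}
\Pi_{\rm mk}+\Pi_{\rm bit}/y\ge w_{\hat N}\gamma_{\hat N}/(1+y).
\label{mid}
\end{equation}
All terms commute with $R$. On the range of $1-R$, the inequality holds because $\Pi_{\rm mk}=w_{\hat N}$ there. On the range of $R$, it follows from Eq.~(\ref{angle}) by summing
\[
\frac{\|(K_0-K_1)\theta_j\|^2}{2(1+y)}\le\frac{\|K_j\theta_j\|^2}2+\frac{\|K_{1-j}\theta_j\|^2}{2y}
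\]
over $j$. Since $\gamma_N$ is concave and increasing in $N$ with $\gamma_0=0$, Eq.~(\ref{C}) gives
\[
w_N\gamma_N=\min\{\gamma_N,\Gamma\}\ge\Gamma\min\{N/N_0,1\}\ge\Gamma(1-Ct^N).
\]
At most $\hat N$ photons leave by the bright port, so $t^{\hat N}\le S$. Inserting these bounds into Eq.~(\ref{mid}) proves Eq.~(\ref{opmk}).

Dark counts of ${\rm D_M}$ are easily included. In receiver I, independent dark counts of probability at most $d_{\rm M}$ only require replacing $C$ by $C/(1-d_{\rm M})$. In receiver II, they add vetoes and cannot increase the gain.

We pass from one round to $n$ rounds by a Chernoff argument. Suppose that a POVM $\{E_o\}$ is applied in every round, and give the outcome $o$ a score $X(o)>-1/u$. Suppose also that $\sum_oX(o)E_o\le\Omega$ for an operator $\Omega$ acting on $A$ alone. Then
\[
0\le\Big[\sum_o(1+uX(o))E_o\Big]^{\otimes n}\le(1+u\Omega)^{\otimes n}.
\]
The expectation of the right side depends only on $\rho_A^{\otimes n}$. So for every attack, the mean of $\prod_i(1+uX_i)$ is at most $\exp(nu\,{\rm Tr}\,\rho_A\Omega)$. By Markov's inequality,
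\begin{equation}
\sum_{i=1}^n\ln(1+uX_i)<nu\,{\rm Tr}\,\rho_A\Omega+L
\label{chernoff}
\end{equation}
except with probability at most $\epsilon$.

We use this twice, for the POVM that draws the label in (S3), performs the actual measurements in a test round, and measures a marked pair in the Y basis in a key round. Let $n_{\rm mk}$ and $n_{\rm ph}$ count the marks and the phase errors in the key rounds. First, give the score $1$ to a phase error, $-c_1$ to a bit error in a test round, and $0$ otherwise. By Eq.~(\ref{opph}) we may take $\Omega=(1-\zeta)(1+x)\Gamma P_-$. Since $\ln(1+z)\ge z/(1+z)$ for $z>-1$, Eq.~(\ref{chernoff}) implies $n_{\rm ph}\le N_{\rm ph}$ whenever (S5) is passed.

Second, for receiver I, give the score $-1$ to a marked key round. Give a test round $-c_2$ for a bit error plus $-c_3$ for a silent monitor, and give all other outcomes $0$. By Eq.~(\ref{opmk}) we may take $\Omega=-(1-\zeta)\Gamma/(1+y)$. As $\ln(1+uX)\ge uX/(1-uc)$ for $-c\le X\le0$, Eq.~(\ref{chernoff}) implies $n_{\rm mk}\ge N_{\rm mk}$ whenever (S5) is passed. For receiver II, this bound is part of (S5). Altogether, the probability of passing (S5) with $n_{\rm ph}>N_{\rm ph}$ or $n_{\rm mk}<N_{\rm mk}$ is at most $2\epsilon$.

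The rest is a standard counting argument \cite{Ren,BF}. Consider the unnormalized state after (S5) is passed, with the marked pairs still unmeasured. Give Eve a purification, the public record, the marks, and every system other than the marked pairs. Project out the components with $n_{\rm ph}>N_{\rm ph}$ or $n_{\rm mk}<N_{\rm mk}$. This changes the state by at most $\sqrt{2\epsilon}$ in trace distance. For each record and set of marks, what remains is, in the Y basis,
\[
\sum_{\bf b}\sum_{{\bf e}\in T}\ket{{\bf b}\oplus{\bf e}}_A\ket{\bf b}_B\ket{\chi_{\bf b,e}}_E,
\]
where $T$ is the set of $n_{\rm mk}$-bit strings of weight at most $N_{\rm ph}$. By the Cauchy--Schwarz inequality, Eve's unnormalized state for any Z-basis outcome of Alice is at most $|T|2^{-n_{\rm mk}}\sum_{\bf b,e}\ket{\chi_{\bf b,e}}\bra{\chi_{\bf b,e}}$. This operator does not depend on the outcome, and
\[
|T|2^{-n_{\rm mk}}\le2^{-n_{\rm mk}f(N_{\rm ph}/n_{\rm mk})}\le2^{-N_{\rm mk}f(N_{\rm ph}/N_{\rm mk})}.
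\]
The right side therefore bounds Eve's probability $p_g$ of guessing Alice's marked bits, and hence her raw key. The messages in (S6) multiply $p_g$ by at most $2^{r+s}$, and restricting to a successful check cannot increase it. The leftover hash lemma \cite{LHL} states that the $\ell$-bit hash is within trace distance $\frac12\sqrt{2^\ell p_g}$ of an ideal key. By Eq.~(\ref{length}), this is at most $2^{-s-1}$. Undoing the projection in the real and the ideal state adds $2\sqrt{2\epsilon}$. Correctness follows from the hash check, and the proof is complete.

We turn to the asymptotic key rate $G$ per round. Let $\Lambda_{\rm fil}$, $\Lambda_{\rm bit}$ and $\Lambda_{\rm sil}$ be the probabilities of a kept round, a bit error and a silent monitor in normal operation. Set the thresholds just beyond their expected values and correct errors at the Shannon limit. Then let $n\to\infty$, $u\to0$ and $\zeta\to0$, in this order, and optimize $x$ and $y$. We obtain the achievable rate
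\begin{align}
G&=\Lambda_{\rm mk}f(\Lambda_{\rm ph}/\Lambda_{\rm mk})-\Lambda_{\rm fil}\,h(\Lambda_{\rm bit}/\Lambda_{\rm fil}),
\label{rate}\\
\sqrt{\Lambda_{\rm ph}}&=\sqrt{\Gamma q}+\sqrt{\Lambda_{\rm bit}}\,.
\label{phase}
\end{align}
For receiver II, $\Lambda_{\rm mk}=\Lambda_{\rm fil}$. For receiver I, $\Lambda_{\rm mk}=(\sqrt{\Gamma\sigma}-\sqrt{\Lambda_{\rm bit}})^2$ with $\sigma=1-C\Lambda_{\rm sil}$, provided that $\Gamma\sigma>\Lambda_{\rm bit}$.

Consider first receiver I on a noiseless channel in the high-loss limit. Then $\Lambda_{\rm bit}=0$, $\Lambda_{\rm sil}\to e^{-\tau\lambda}$, $\Gamma/\Lambda_0\to N_0/\lambda$, and $G=\Gamma\sigma f(q/\sigma)$. For the original receiver, $\tau=1$, we take $N_0=C=1$ and find
\begin{equation}
\frac G{\Lambda_0}\to\frac\sigma\lambda f\Big(\frac q\sigma\Big),\qquad\sigma=1-e^{-\lambda}.
\label{orig}
\end{equation}
For $\tau<1$ and $\tau\lambda\ge1$, we take $N_0=\tau\lambda/\ln(1/t)$. The inequality $z\le e^{z-1}$ with $z=(N_0-N)\ln(1/t)$ shows that Eq.~(\ref{C}) holds with $C=e^{\tau\lambda-1}/(\tau\lambda)$. Hence
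\begin{equation}
\frac G{\Lambda_0}\to\frac{\tau\sigma}{\ln(1/t)}f\Big(\frac q\sigma\Big),\qquad\sigma=1-\frac1{e\tau\lambda}.
\label{atten}
\end{equation}
With $\tau=\lambda^{-1/2}$, the right side is $f(q)-O(\lambda^{-1/2})$.

To show that these rates cannot be improved, we use one family of attacks. Let $\ket{N_j}$ be the state of $N$ photons in the mode occupied by $\ket{\psi_j}$, with phases such that $\av{N_0|N_1}=\cos^N\delta$. Choose probabilities $p_N$, and unit vectors with overlaps $\av{e_{0,N}|e_{1,N}}=\omega_N\in[0,1]$, such that
\begin{equation}
\sum_Np_N\omega_N\cos^N\delta=e^{-2\kappa}.
\label{overlap}
\end{equation}
The map $\ket{\psi_j}\mapsto\sum_N\sqrt{p_N}\ket{N_j}\ket N_E\ket{e_{j,N}}_E$ preserves inner products, so Eve can implement it. It causes no bit errors. The key rate obtainable from independent copies of a state by any public discussion is at most the conditional mutual information $I(j:k|E)$ \cite{CEH}. For a kept round with $N$ photons, this equals $f((1-\omega_N)/2)$. Therefore any key distilled from the kept rounds obeys
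\begin{equation}
G\le\sum_Np_N\gamma_N\,f\Big(\frac{1-\omega_N}2\Big).
\label{upper}
\end{equation}

First, let $p_N$ be Poissonian with mean $\lambda$. Bob's measurement commutes with $\hat N$, so all his statistics are those of the noiseless channel. The choice $\omega_N=e^{-2\kappa+\lambda(1-\cos\delta)}$ satisfies Eq.~(\ref{overlap}) and gives, for either receiver, the beam-splitting bound
\begin{equation}
\limsup_{\eta\to0}\,G/\Lambda_0\le f(q).
\label{BS}
\end{equation}
\emph{Equation~(\ref{atten}) attains this bound as $\lambda\to\infty$.} The maximum of $\kappa f(q)$ is $F_*\approx0.0714$, near $\kappa=0.23$. The optimal rate is thus $F_*\eta$ for Eq.~(\ref{one}) and $2F_*\eta$ for Eq.~(\ref{two}). The latter agrees with the rate found with a local oscillator in \cite{K04}. At $\lambda=100$ and $\tau=0.1$, Eq.~(\ref{atten}) already gives 87\% of the optimum.

Second, keep the Poisson distribution, but make $\omega_1$ as small as Eq.~(\ref{overlap}) allows. Then $\omega_1\to\max\{0,1-2q/p_1\}$, where $p_1=\lambda e^{-\lambda}$. The version proven secure in \cite{T08} uses Eq.~(\ref{one}) and only the term $N=1$ of Eq.~(\ref{upper}). Its rate is therefore at most $\eta\kappa e^{-\lambda}f(q/p_1)$ to leading order. Concavity of $q$ as a function of $\kappa$ gives $q(\kappa)/p_1\ge q(\kappa/p_1)$. So this rate is at most $\lambda e^{-2\lambda}F_*\eta\le F_*\eta/(2e)$. With the same two states, attenuating the monitor gains a factor of at least $2e$ in the limit.

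Third, let $\tau=1$, and let Eve send only $0$, $1$ or $H=\lceil1/\xi\rceil$ photons, with $p_H=\xi p'$. She reproduces $\Lambda_{\rm fil}$ and $\Lambda_{\rm sil}$ exactly if
\begin{align*}
p_0+p_1+\xi p'&=1,\\
p_1+2\gamma_Hp'&=(1-e^{-\lambda\xi})/\xi,\\
2p_0+\xi p_1+\xi^{H+1}p'&=e^{-\lambda}+e^{-\lambda(1-\xi)}.
\end{align*}
As $\xi\to0$, this linear system tends to a nonsingular one. Its solution is $p_0=e^{-\lambda}$, $p_1=\sigma=1-e^{-\lambda}$ and $p'=(\lambda-\sigma)/(1-e^{-1})$, all of which are positive. Hence the attack exists for small $\eta$. Take $\omega_H=0$ and $\omega_0=\min\{1,e^{-2\kappa}/p_0\}$. Then Eq.~(\ref{overlap}) gives $\omega_1\to\max\{0,1-2q/\sigma\}$, and the bound (\ref{upper}) coincides with Eq.~(\ref{orig}). \emph{So Eq.~(\ref{orig}) is the exact high-loss rate of the original receiver}, given $\Lambda_{\rm fil}$, $\Lambda_{\rm bit}$ and $\Lambda_{\rm sil}$. For Eq.~(\ref{one}) it equals $0.027\eta$ at $\lambda=1.4$ and $\kappa=0.165$, and it is never more than $\Lambda_0/\lambda$.

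We now include noise and use receiver II with a threshold monitor. Take an integer $\lambda\ge2$ and $\tau=1/\lambda$. Then $Nt^N$ is largest at $N=\lambda$, the photon number that Bob expects, and Eq.~(\ref{gainII}) gives $\Gamma=\Lambda_0t^\lambda$. Eve thus gains almost nothing by changing the intensity. Let ${\rm D_S}$ have independent spurious clicks with probability $d$. The monitor is silent with probability $e^{-1}$, so
\[
\Lambda_{\rm bit}=\frac d{2e},\qquad
\Lambda_{\rm fil}=\frac{2d+(1-d)(1-e^{-t\lambda\xi})}{2e}.
\]
Put $\nu=d/(2t\Lambda_0)$ and $g=et^{\lambda-1}$. Neglecting relative corrections of order $\Lambda_0+d$ in $\Lambda_{\rm fil}$, we find from Eq.~(\ref{rate}) that
\begin{align}
G&=\frac{t\Lambda_0}e(1+2\nu)\,[f(e_{\rm ph})-h(e_{\rm bit})],
\label{veto}\\
e_{\rm bit}&=\frac\nu{1+2\nu},\qquad e_{\rm ph}=\frac{(\sqrt{gq}+\sqrt\nu)^2}{1+2\nu}.\nonumber
\end{align}
At fixed $e_{\rm bit}$, we have $e_{\rm ph}\to e_{\rm bit}$ as $\kappa\to0$. \emph{Hence a suitable $\kappa$ gives a rate proportional to $\eta$ for every error rate below the root $11.0\%$ of $1-2h(e_{\rm bit})=0$.} The Y basis matters here. In the X basis, the term $\|v_{01}+v_{10}\|^2$ would be counted twice in $\Pi_{\rm ph}$, which leads to $e_{\rm ph}\to2e_{\rm bit}$ and a threshold of 7.6\%, as in \cite{K04}.

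The factor $1/e$ in Eq.~(\ref{veto}) disappears if ${\rm D_M}$ can compare the tapped intensity with one fixed level. Let $\lambda\ge16$ and $\tau=\lambda^{-1/4}$, and let ${\rm D_M}$ veto exactly when $m>(1+\tau)\tau\lambda$. For $N>(1+2\tau)\lambda$, Chebyshev's inequality bounds $N$ times the probability of no veto by $(1+2\tau)^2/\tau^3\le(1+2\tau)\lambda$. Thus $\Gamma\le(1+2\tau)\Lambda_0$. The same inequality bounds the veto probability in normal operation by $\tau$. As $\lambda\to\infty$, we obtain Eq.~(\ref{veto}) with $t/e$, $t$ and $g$ all replaced by $1$. This receiver has both the 11\% tolerance and, at $\nu=0$, the optimal rate (\ref{BS}).

\begin{table*}
\caption{Values of Eq.~(\ref{veto}) for two threshold detectors, with $\lambda=10$, $\tau=0.1$ and $\kappa=0.14$, so that $gq=0.1286$. The parameters are not optimized.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{llccccccc}
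States & Noise & $l$ (km) & $\mu$ & $\delta$ & $\nu$ & $e_{\rm bit}$ & $e_{\rm ph}$ & $G$\\
\hline
Eq.~(\ref{one}) & model of \cite{T08} & 100 & $1.4\times10^4$ & $3.2\times10^{-3}$ & 0.0231 & 0.0221 & 0.2491 & $6.4\times10^{-7}$\\
Eq.~(\ref{one}) & dark counts & 120 & $3.7\times10^4$ & $2.0\times10^{-3}$ & 0.0248 & 0.0236 & 0.2538 & $1.4\times10^{-7}$\\
Eq.~(\ref{two}) & dark counts & 135 & $7.6\times10^4$ & $1.9\times10^{-3}$ & 0.0256 & 0.0244 & 0.2559 & $9.0\times10^{-8}$
\end{tabular}
\end{ruledtabular}
\end{table*}

For a comparison of distances, we take the parameters of \cite{GYS04} that were used in \cite{TLKB,T08}. They are $\eta=0.045\times10^{-0.021l}$ at $l$ km and a background probability $p=1.7\times10^{-6}$, with no misalignment. The model of \cite{T08} replaces both pulses by one photon in the SP with probability $p$. This gives $\Lambda_{\rm bit}=tp/4$, and Eq.~(\ref{veto}) applies with $\nu=ep/(4\Lambda_0)$. The first row of Table~\ref{tab} shows a positive rate at 100 km in this model, against the maximum of 87 km reported in \cite{T08}. Our $\delta$ is smaller than the value $\pi/300$ used there.

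The other rows use independent dark counts with $d=p/2$, which give the same error rate $p/4$ before the veto. We obtain a key at 135 km with $\mu<10^5$. The proof in \cite{TLKB}, with number-resolving detectors, needs a reference of $10^{6.59}$ photons for 100 km and $10^{10}$ photons for 122 km, and it saturates at 124 km. The extra distance comes mainly from having one signal detector instead of two, while the much lower intensity comes from the veto. Decoy-state BB84 still reaches farther, 163 km for these parameters \cite{TLKB}. As in \cite{T08}, the examples assume very precise modulation and a stable interferometer, and they omit Rayleigh scattering.

In summary, we have proven the finite-key security of QKD with two strong coherent states and two threshold detectors. What the monitor must control is the photon number, and an attenuated threshold detector does this well enough to reach the beam-splitting bound. Used as a veto, the same detector gives a tolerable error rate of 11\%. We do not claim that our bounds are tight in the presence of noise, and the exact rate in that case remains open.

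\begin{thebibliography}{99}
\bibitem{BB84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (IEEE, New York, 1984), p.~175.
\bibitem{decoy} W.-Y. Hwang, Phys. Rev. Lett. {\bf 91}, 057901 (2003); X.-B. Wang, \emph{ibid.} {\bf 94}, 230503 (2005); H.-K. Lo, X. Ma, and K. Chen, \emph{ibid.} {\bf 94}, 230504 (2005).
\bibitem{B92} C. H. Bennett, Phys. Rev. Lett. {\bf 68}, 3121 (1992).
\bibitem{K04} M. Koashi, Phys. Rev. Lett. {\bf 93}, 120501 (2004).
\bibitem{TLKB} K. Tamaki, N. L\"utkenhaus, M. Koashi, and J. Batuwantudawe, Phys. Rev. A {\bf 80}, 032302 (2009); arXiv:quant-ph/0607082.
\bibitem{T08} K. Tamaki, Phys. Rev. A {\bf 77}, 032341 (2008); arXiv:0711.3526.
\bibitem{M13} R. Matsumoto, arXiv:1301.5083.
\bibitem{M25} T. Matsuura, S. Yamano, Y. Kuramochi, T. Sasaki, and M. Koashi, arXiv:2504.07356.
\bibitem{R21} V. Rodimin, A. Tayduganov, D. Kronberg, Y. Durkin, A. Zharinov, and Y. Kurochkin, arXiv:2106.10082.
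\bibitem{DJL} M. Du\v{s}ek, M. Jahma, and N. L\"utkenhaus, Phys. Rev. A {\bf 62}, 022306 (2000).
\bibitem{Mic} M. Mi\v{c}uda \emph{et al.}, Phys. Rev. Lett. {\bf 109}, 180503 (2012).
\bibitem{Fur} F. Furrer, Phys. Rev. A {\bf 90}, 042325 (2014).
\bibitem{Ren} R. Renner, Ph.D. thesis, ETH Z\"urich (2005); arXiv:quant-ph/0512258.
\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, Quantum Inf. Comput. {\bf 4}, 325 (2004).
\bibitem{SP00} P. W. Shor and J. Preskill, Phys. Rev. Lett. {\bf 85}, 441 (2000).
\bibitem{TL04} K. Tamaki, M. Koashi, and N. Imoto, Phys. Rev. Lett. {\bf 90}, 167904 (2003); K. Tamaki and N. L\"utkenhaus, Phys. Rev. A {\bf 69}, 032316 (2004).
\bibitem{M21} T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi, Nat. Commun. {\bf 12}, 252 (2021).
\bibitem{BF} N. J. Bouman and S. Fehr, in \emph{CRYPTO 2010}, Lect. Notes Comput. Sci. {\bf 6223}, 724 (2010).
\bibitem{LHL} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory {\bf 57}, 5524 (2011). For infinite-dimensional side information, see M. Berta, F. Furrer, and V. B. Scholz, J. Math. Phys. {\bf 57}, 015213 (2016).
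\bibitem{CEH} M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim, and R. Renner, in \emph{TCC 2007}, Lect. Notes Comput. Sci. {\bf 4392}, 456 (2007).
\bibitem{GYS04} C. Gobby, Z. L. Yuan, and A. J. Shields, Appl. Phys. Lett. {\bf 84}, 3762 (2004).
\end{thebibliography}

\end{document}
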